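\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage{enumitem}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\sP}{\ensuremath{\#\mathrm{P}}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\sm}[4]{\left(\begin{smallmatrix} #1 & #2\\#3 & #4\end{smallmatrix}\right)}

\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{introdefinition}[introtheorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
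\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Complexity of intersections]{The complexity of intersecting closed geodesics on the modular curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11E16; Secondary 11A55, 11Y16, 68Q17}
\keywords{Indefinite binary quadratic forms, modular geodesics, continued fractions, counting complexity}

\begin{abstract}
Rickards expressed the intersection number of two closed geodesics on the modular curve as a count of crossing rivers in Conway topographs, and used this to compute it. We evaluate this count in closed form, and determine its complexity as a function of the two quadratic forms. The formula holds for all pairs of forms, and can be evaluated in a number of arithmetic operations that is quasi-linear in the periods of their continued fractions. On the other hand, for every fixed form $q$, computing the intersection number of $q$ with $x^2-Ny^2$ is equivalent to \sP{} under deterministic polynomial time reductions. Hence there is no polynomial time algorithm unless $\mathrm{P}=\mathrm{NP}$. The same method shows that computing the period length of the continued fraction of $\sqrt{N}$ is \sP-hard.
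\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Each class of indefinite binary quadratic forms of non-square discriminant gives a closed geodesic on the modular curve, which lifts to one of the modular knots of Ghys \cite{Ghys07}. Up to sign, the number of intersections of two such geodesics is the symmetrized linking number of Duke, Imamo\={g}lu, and T\'{o}th \cite{DIT17}. In \cite{Ric21}, Rickards gave two ways to access this number. For two individual forms, his Theorem 5 identifies it with the number of crossings of the rivers of two Conway topographs, and this leads to algorithms. For the sum over all classes of two coprime fundamental discriminants, he found a formula of Gross--Zagier type.

The counts behind the second formula have since been extended to Shimura curves in \cite{Ric23a} and \cite{BLM26}, and to arbitrary non-square discriminants by Bir\'{o} \cite{Biro25}. The asymptotic size of the total was found by Jung and Sardari \cite{JS23}. On the combinatorial side, Simon \cite{Simon22} refined the river count to the linking number of two modular knots (see also \cite{Ric23b}). For curves of combinatorial length $p$ on a fixed surface, Dubois \cite{Dub24} computes intersection numbers in time $O(p\log p)$, improving the quadratic bound of Despr\'{e} and Lazarus \cite{DL19}.

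These algorithms walk along the whole curve, and a river can be exponentially long in the number of digits of its form. It is natural to ask if this can be avoided. The corresponding question for the \emph{length} of the geodesic has a positive answer on a quantum computer, by Hallgren's polynomial time algorithm for the regulator \cite{Hal07}. In this paper we give a closed formula for the river count, and then show that a polynomial time algorithm for the intersection number exists only if every counting problem in \sP{} has one.

\subsection*{Overview of the main results}

We follow the notation of \cite{Ric21}. Let $\Gamma=\PSL(2,\Z)$, let $[A,B,C]$ denote $Ax^2+Bxy+Cy^2$, and write $\sim$ for $\Gamma$-equivalence. A PIBQF is a primitive integral form whose discriminant $D$ is positive and not a square. Its first and second roots are $q_f=\frac{-B+\sqrt{D}}{2A}$ and $q_s=\frac{-B-\sqrt{D}}{2A}$, and its root geodesic $\ell_q$ runs from $q_s$ to $q_f$. The stabilizer of $q$ in $\Gamma$ is generated by its automorph $\gamma_q$. Two geodesics \emph{cross} if they meet transversely in the upper half plane.

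\begin{introdefinition}\label{defint}
The \emph{intersection number} $\Int(q_1,q_2)$ of two PIBQFs is the number of $\Gamma$-orbits of pairs $(Q_1,Q_2)$ such that $Q_i\sim q_i$ and $\ell_{Q_1}$ crosses $\ell_{Q_2}$. Its sum over all pairs of classes of discriminants $D_1,D_2$ is denoted by $\Int(D_1,D_2)$.
\end{introdefinition}

By Proposition 2 of \cite{Ric21}, this counts the transverse intersections of the two closed geodesics.

Expand $q_f$ as a continued fraction, with the integer part in position $0$, and let $m$ be its least \emph{even} period. For $i\in\Z/m\Z$, let $a_i$ be the partial quotient found in all large positions congruent to $i$. We call $(a_i)$ the \emph{period} of $q$, and put
\[\xi_i=[a_i;a_{i+1},a_{i+2},\ldots],\qquad \xi_i^*=[a_i;a_{i-1},a_{i-2},\ldots].\]
The river of $q$ has length $\sum a_i$. For real numbers $x,y>1$, define
\[\kappa(x,y):=\fl{x}+\fl{y}-1-\fl{|x-y|}.\]

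\begin{introtheorem}\label{thmformula}
Let $q_1,q_2$ be any PIBQFs, with periods $(a_i)_{i\in\Z/m\Z}$ and $(b_j)_{j\in\Z/n\Z}$. Let $\xi_i$ be attached to $q_1$, and $\zeta_j,\zeta_j^*$ to $q_2$, as above. Then
\[\Int(q_1,q_2)=\sum_{i\equiv j\ (2)}\kappa(\xi_i,\zeta_j)+\sum_{i\not\equiv j\ (2)}\kappa(\xi_i,\zeta_j^*).\]
In particular, $\sum_{i,j}\big(2\min(a_i,b_j)-1\big)\leq\Int(q_1,q_2)\leq 2\sum_{i,j}\min(a_i,b_j)$.
\end{introtheorem}

The two bounds are within a factor of $2$ of each other. They may be compared with $4\leq\Int(q_1,q_2)\leq\sum_{i,j}a_ib_j$, which is Corollary 3.10 of \cite{Ric21}.

Call a PIBQF $Q$ \emph{reduced} if $-1<Q_s<0$ and $Q_f>1$. Let $\mathcal{R}_D$ be the finite set of first roots of reduced forms of discriminant $D$.

\begin{introcorollary}\label{cortime}
Let $D_1,D_2$ be any positive non-square discriminants.
\begin{enumerate}[label=(\roman*)]
\item If $q_1,q_2$ are reduced forms of these discriminants, then $\Int(q_1,q_2)$ can be computed with $O((m+n)\log(m+n))$ arithmetic operations on integers of $O(\log D_1D_2)$ bits.
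\item We have
\[\Int(D_1,D_2)=4\sum_{x\in\mathcal{R}_{D_1}}\sum_{y\in\mathcal{R}_{D_2}}\kappa(x,y),\]
and this can be computed deterministically in time $O_\epsilon\big((D_1+D_2)^{1/2+\epsilon}\big)$.
\end{enumerate}
\end{introcorollary}

By contrast, the formula of Gross--Zagier type has about $\sqrt{D_1D_2}$ terms.

The running time in (i) can still be exponential in the size of the input. Our main result explains why. Integers are written in binary throughout. Call a function \emph{\sP-equivalent} if it is \sP-hard under deterministic polynomial time Turing reductions, and it can be computed in polynomial time with a \sP{} oracle. For a positive non-square integer $N$, let $\pi_N=[1,0,-N]$.

\begin{introtheorem}\label{thmhard}
The function $(q_1,q_2)\mapsto\Int(q_1,q_2)$ is \sP-equivalent. Moreover, for every fixed PIBQF $q$, the function
\[N\longmapsto\Int(q,\pi_N)\]
is \sP-equivalent, and four of its values suffice to solve any given instance of a problem in \sP.
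\end{introtheorem}

Thus the intersection number can be computed in polynomial time if and only if all functions in \sP{} can. This remains true if one geodesic is the shortest on the modular curve, and the other is principal. Factorizations and regulators can be found in quantum polynomial time. Hence, unless the same is true of all of \sP, no formula evaluates $\Int(q_1,q_2)$ in polynomial time from such data.

The proof also applies to a classical quantity. Let $\per(N)$ be the length of the least period of the continued fraction of $\sqrt{N}$.

\begin{introtheorem}\label{thmperiod}
The function $\per(N)$ is \sP-equivalent. If $k$ is a fixed positive integer not dividing $4$, then $\per(N)\bmod k$ cannot be computed in polynomial time unless $\mathrm{NP}=\mathrm{RP}$.
\end{introtheorem}

The reduction uses three earlier ideas. Manders and Adleman \cite{MA78} encoded subset sums in the solutions of a quadratic congruence. Otal \cite{Otal90} recovered a geodesic current from alternating sums of its intersection numbers, and Proposition \ref{propfour} is an exact identity in the same spirit. Finally, our way of reaching principal forms is a geometric version of the classical construction of square roots with a prescribed symmetric period (see \cite{Fri88}). These are tied together by a Hecke correspondence of exponentially large degree, which turns a short geodesic into a very long one whose discriminant still has few digits. The integers $N$ that we produce have a large square factor. We do not prove hardness for fundamental discriminants (see Remark \ref{remfund}), nor for the total $\Int(D_1,D_2)$.

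In Section \ref{seccf}, we prove Theorem \ref{thmformula} and Corollary \ref{cortime}. In Section \ref{secwalls}, we express the number of geodesics joining two intervals through four intersection numbers. In Section \ref{sechard}, we apply this to prove Theorems \ref{thmhard} and \ref{thmperiod}. Section \ref{secex} contains examples.

\section{Intersection numbers in terms of continued fractions}\label{seccf}

\subsection{Reduced forms}

For $q=[A,B,C]$, let $\overline{q}=[-A,B,-C]$ be its mirror image. If $q$ is a PIBQF, put
\[\Orb(q):=\{(Q_s,Q_f):Q\sim q\},\]
which is the $\Gamma$-orbit of $(q_s,q_f)$. Any element of $\GL(2,\Z)$ of determinant $-1$ exchanges $\Orb(q)$ and $\Orb(\overline{q})$. Swapping the two coordinates exchanges $\Orb(q)$ and $\Orb(-q)$. We write $\{x\}$ for the fractional part of $x$, so that $\{\xi_i\}=1/\xi_{i+1}$.

We use classical reduction theory in the following form (see \cite{Buell89} or \cite{Ser85}). The pairs $(s,t)\in\Orb(q)$ with $-1<s<0$ and $t>1$ are the pairs
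\[(-\{\xi_i^*\},\xi_i)\qquad\text{with $i\in\Z/m\Z$ even,}\]
each listed once. The same holds for $\Orb(\overline{q})$, with $i$ odd.

\begin{lemma}\label{lemriver}
Let $q$ be a PIBQF.
\begin{enumerate}[label=(\roman*)]
\item The pairs $(s,t)\in\Orb(q)$ with $s<-1$ and $t>0$ are indexed by $(i,k)$ with $i$ even and $0\leq k<a_i$, where $t=\{\xi_i\}+k$.
\item The pairs $(s,t)\in\Orb(q)$ with $-1<s<0<t$ are indexed by $(i,k)$ with $i$ odd and $0\leq k<a_i$, where $t=(\{\xi_i\}+k)^{-1}$.
\item Replacing $q$ by $-q$ replaces the numbers $\xi_i$ of even (respectively odd) index by the numbers $\xi_i^*$ of odd (respectively even) index.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), there is a unique integer $l\geq 1$ with $-1<s+l<0$. Then $t+l>1$, so $t+l=\xi_i$ for a unique even $i$. The condition $t>0$ says that $l\leq a_i$, and we put $k=a_i-l$. For (ii), apply $z\mapsto 1/z$ and argue in the same way with $\Orb(\overline{q})$. For (iii), the map $z\mapsto a_i-z$ has determinant $-1$, and takes the swapped pair $(\xi_i,-\{\xi_i^*\})$ to $(-\{\xi_i\},\xi_i^*)$. The successive complete quotients of $\xi_i^*$ are $\xi_{i-1}^*,\xi_{i-2}^*,\ldots$, so we obtain the whole cycle of $-q$.
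\end{proof}

\subsection{Counting the crossings}

We start from the picture in Section 3 of \cite{Ric21}. The Farey edges crossed by a root geodesic form a path in the dual $3$-regular tree, which is its river. If two root geodesics cross, their ends are interlaced, so by planarity their rivers share a vertex. As the tree is $3$-regular, they share an edge. The common part is a finite segment, since the four ends are distinct.

Let $S(q_1,q_2)$ count those orbits in Definition \ref{defint} for which both rivers traverse this segment in the same direction. Reversing the second geodesic shows that
\begin{equation}\label{eqsplit}
\Int(q_1,q_2)=S(q_1,q_2)+S(q_1,-q_2).
\end{equation}

\begin{proposition}\label{propS}
We have $S(q_1,q_2)=\sum_{i\equiv j\ (2)}\kappa(\xi_i,\zeta_j)$.
\end{proposition}
\begin{proof}
The group $\Gamma$ acts simply transitively on oriented Farey edges. Each orbit therefore has a unique representative $((s_1,t_1),(s_2,t_2))$ for which $s_1,s_2<0<t_1,t_2$, and the first common edge joins $0$ to $\infty$. This edge is the first common one exactly when $-1$ lies between $s_1$ and $s_2$. The geodesics cross exactly when $(s_1-s_2)(t_1-t_2)>0$.

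For $x,y>1$, let $u(x,y)$ be the number of integers $k$ with $1\leq k<\fl{x}$ and $\{x\}+k<y$. Substituting $l=\fl{x}-k$, we are counting the $l$ with $1\leq l<\fl{x}$ and $l>x-y$. Since $x-y<\fl{x}$, we get
\[u(x,y)=\fl{x}-1-\fl{\max(x-y,0)},\qquad\text{whence}\qquad 1+u(x,y)+u(y,x)=\kappa(x,y).\]

Suppose first that $s_1<-1<s_2$, so that we need $t_1<t_2$. By Lemma \ref{lemriver}, we must count the solutions of
\[(\{\xi_i\}+k)(\{\zeta_j\}+l)<1,\qquad i\text{ even},\quad j\text{ odd},\quad 0\leq k<a_i,\quad 0\leq l<b_j.\]
At least one of $k,l$ is zero. The choice $k=l=0$ always works. There are $u(\xi_i,\zeta_{j+1})$ solutions with $k\geq 1$, and $u(\zeta_j,\xi_{i+1})$ solutions with $l\geq 1$. The total is
\[\frac{mn}{4}+\sum_{i,j\text{ even}}u(\xi_i,\zeta_j)+\sum_{i,j\text{ odd}}u(\zeta_j,\xi_i).\]
The case $s_2<-1<s_1$ gives the same expression with the two forms exchanged. There are $mn/2$ pairs with $i\equiv j\pmod 2$, so adding the two cases gives the result.
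\end{proof}

The formula in Theorem \ref{thmformula} follows from Equation \eqref{eqsplit}, Proposition \ref{propS}, and Lemma \ref{lemriver}(iii). The bounds follow from the identity
\begin{equation}\label{eqkappa}
\kappa(x,y)=\begin{cases}2\fl{x} & \text{if $\{x\}>\{y\}$,}\\ 2\fl{x}-1 & \text{otherwise,}\end{cases}\qquad\text{valid for $x\leq y$.}
\end{equation}

\subsection{Evaluating the formula}

\begin{algorithm}\label{algsort}
Given finite lists $X,Y$ of real numbers greater than $1$, this algorithm returns $\sum_{x\in X}\sum_{y\in Y}\kappa(x,y)$.
\begin{enumerate}
\item Sort $X\sqcup Y$ into increasing order, remembering which list each entry came from.
\item Add up $2\fl{z}-1$ times the number of later entries from the other list, over all entries $z$.
\item Merge sort the result by fractional part. While doing so, count the strictly inverted pairs that have one entry from each list.
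\item Return the sum of the numbers found in Steps 2 and 3.
\end{enumerate}
\end{algorithm}

The output is correct by Equation \eqref{eqkappa}, and the algorithm takes $O(K\log K)$ steps, where $K=|X|+|Y|$.

\begin{proof}[Proof of Corollary \ref{cortime}]
Each element of $\mathcal{R}_D$ has the shape $\frac{B+\sqrt{D}}{2A}$, where $0<B<\sqrt{D}$ and $A$ is a positive divisor of $\frac{D-B^2}{4}$. Once $\lfloor\sqrt{D}\rfloor$ is known, a continued fraction step takes $O(1)$ operations (we count an integer square root as an operation). A comparison in Algorithm \ref{algsort} asks for the sign of an integer combination of $1,\sqrt{D_1},\sqrt{D_2}$, which is found by squaring twice. Four calls to the algorithm give (i).

As $q$ runs over the classes of discriminant $D$, so do $\overline{q}$ and $-q$. Hence each element of $\mathcal{R}_D$ appears once as some $\xi_i$ with $i$ even, and once with $i$ odd. The same is true for the $\xi_i^*$. Summing Theorem \ref{thmformula} gives the formula in (ii).

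To list $\mathcal{R}_D$, it suffices to factor all the numbers $\frac{D-B^2}{4}$. Bernstein's algorithm \cite{Ber02} finds which primes of a given set divide each integer of a given list, in deterministic time quasi-linear in the total input size. We apply it to the primes up to $\sqrt{D}$. The divisor bound gives $|\mathcal{R}_D|=O_\epsilon(D^{1/2+\epsilon})$, and Algorithm \ref{algsort} finishes the computation.
\end{proof}

\subsection{Two square discriminants}

By fixing $Q_2=q_2$ in Definition \ref{defint}, we see that $\Int(q,q_2)$ is the number of $\langle\gamma_{q_2}\rangle$-orbits of forms $Q\sim q$ whose root geodesic crosses $\ell_{q_2}$. We use this as the definition when $q$ is $[1,1,0]$ or $[1,0,-1]$. These represent the only primitive classes of discriminants $1$ and $4$. Call $q$ \emph{admissible} if it is a PIBQF or one of these two forms.

\begin{lemma}\label{lemsquare}
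Let the PIBQF $q_2$ have period $(a_i)_{i\in\Z/m\Z}$, and let $p=\sum a_i$. Then
\[\Int([1,1,0],q_2)=2p,\qquad \Int([1,0,-1],q_2)=2(p+m).\]
\end{lemma}
\begin{proof}
Modulo $\gamma_{q_2}$, the geodesic $\ell_{q_2}$ crosses $p$ Farey edges and $p$ Farey triangles. It switches between turning left and turning right at $m$ of these edges (see \cite{Ser85}, or Remark 3.5 of \cite{Ric21}). The root geodesics of discriminant $1$ are the Farey edges, and each comes from two forms $\pm Q$. This gives the first formula.

The primitive root geodesics of discriminant $4$ are the translates of the geodesic from $-1$ to $1$, again counted twice. There is one for each Farey edge $e$, namely the other diagonal of the quadrilateral formed by the two triangles containing $e$. If $\ell_{q_2}$ crosses $e$, then it crosses the other diagonal exactly when it switches its turning direction at $e$. This happens $m$ times. If $\ell_{q_2}$ meets the quadrilateral without crossing $e$, then it cuts off one end of the other diagonal, and so crosses it. This happens once for each triangle crossed, which is $p$ times.
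\end{proof}

\section{Hyperbolic geometry of wall systems}\label{secwalls}

\begin{definition}
A \emph{wall} is an unordered pair of distinct points of $\mathbb{P}^1(\R)$, thought of as a geodesic. It \emph{joins} $X$ to $Y$ if one endpoint is in $X$ and the other is in $Y$. A \emph{wall system} is a multiset of walls, and walls are always counted with multiplicity. If a hyperbolic element $\gamma$ preserves a wall system $\Lambda$, let $L_\Lambda(\gamma)$ be the number of $\langle\gamma\rangle$-orbits of walls of $\Lambda$ that cross the axis of $\gamma$.
\end{definition}

Clearly $L_\Lambda(\gamma^k)=|k|L_\Lambda(\gamma)$ for $k\neq0$, and $L_{g\Lambda}(g\gamma g^{-1})=L_\Lambda(\gamma)$ for $g\in\PGL(2,\R)$.

\subsection{Four reflections}

The \emph{reflection} in a compact interval $I\subset\R$ of positive length is the involution in $\PGL(2,\R)$ that fixes both endpoints of $I$. It exchanges the interior and the exterior of $I$. From now on, the indices $(i,j)$ of a pair of reflections range over $\{1,2\}\times\{3,4\}$.

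\begin{proposition}\label{propfour}
Let $I_1,I_2,I_3,I_4$ be disjoint compact intervals, listed from left to right, with reflections $\rho_1,\ldots,\rho_4$. Let $\mathcal{A}$ and $\mathcal{B}$ be the convex hulls of $I_1\cup I_2$ and $I_3\cup I_4$. Let $\Lambda$ be a wall system preserved by the four reflections, for which the numbers $L_{ij}:=L_\Lambda(\rho_j\rho_i)$ are finite. Assume that no wall of $\Lambda$ joining $\mathcal{A}$ to $\mathcal{B}$ has an endpoint in $I_1\cup I_2\cup I_3\cup I_4$. Then
\[L_{13}+L_{24}-L_{14}-L_{23}=4\cdot\#\{\text{walls of $\Lambda$ joining $\mathcal{A}$ to $\mathcal{B}$}\}.\]
\end{proposition}
\begin{proof}
The complement of $I_i\cup I_j$ in $\mathbb{P}^1(\R)$ consists of two arcs. Let $E_{ij}$ be the function which is $1$ on the bounded arc, $\frac12$ at its two endpoints, and $0$ elsewhere. Let $F_{ij}$ be the corresponding function for the arc through $\infty$. We claim that
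\begin{equation}\label{eqLij}
L_{ij}=2\sum_{(s,t)}E_{ij}(s)\big(F_{ij}(t)+F_{ij}(\rho_it)+F_{ij}(\rho_jt)\big),
\end{equation}
where $(s,t)$ runs over both orderings of each wall of $\Lambda$.

To see this, change coordinates so that $I_i=[-1,1]$ and $I_j=\{|z|\geq\lambda\}$ with $\lambda>1$, and so that $E_{ij}$ and $F_{ij}$ are supported on $[1,\lambda]$ and $[-\lambda,-1]$. Then $\rho_iz=1/z$, $\rho_jz=\lambda^2/z$, and $\rho_j\rho_iz=\lambda^2z$. A wall crosses the axis exactly when it has one positive and one negative endpoint. The function $E_{ij}(s)+E_{ij}(\rho_is)$ sums to $1$ over each orbit of $z\mapsto\lambda^2z$ on $(0,\infty)$. Since $\rho_i$ preserves $\Lambda$, it follows that
\[L_{ij}=2\sum_{(s,t):\ -\infty<t<0}E_{ij}(s).\]
Let $s\in[1,\lambda]$. If $-1/\lambda\leq t<0$, then the wall $\{\rho_is,\rho_it\}$ joins $I_i$ to $I_j$. If $t\leq-\lambda^2$, then so does $\{\rho_js,\rho_jt\}$. Both cases are excluded by our assumption. For all other $t$, the bracket in Equation \eqref{eqLij} is $1$ if $t$ is negative and $0$ if not. This proves the claim.

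Return to the original coordinates, and take the alternating sum of Equation \eqref{eqLij} one pair $(s,t)$ at a time. Outside $\mathcal{B}$, the functions $E_{ij},F_{ij}$ do not depend on $j$. Outside $\mathcal{A}$, they do not depend on $i$.

Fix $i$, and suppose that $E_{ij}(s)F_{ij}(\rho_it)\neq 0$ for some $j$. Then $\rho_is$ and $t$ lie in $I_i$. Our assumption, applied to the walls $\{s,t\}$ and $\{\rho_is,\rho_it\}$, shows that neither $s$ nor $\rho_it$ lies in $\mathcal{B}$. Hence these terms agree for $j=3$ and $j=4$, and they cancel. By symmetry, the terms $E_{ij}(s)F_{ij}(\rho_jt)$ also cancel.

The terms $E_{ij}(s)F_{ij}(t)$ cancel if $\{s,t\}$ misses $\mathcal{A}$, or if it misses $\mathcal{B}$. Otherwise the wall joins $\mathcal{A}$ to $\mathcal{B}$, and so it has one endpoint strictly between $I_1$ and $I_2$, and the other strictly between $I_3$ and $I_4$. If $s\in\mathcal{A}$, the term is $1$ for $(i,j)=(1,3)$ and $0$ for the other pairs. If $s\in\mathcal{B}$, it is $1$ for $(i,j)=(2,4)$ and $0$ for the other pairs. Each such wall therefore contributes $4$.
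\end{proof}

\subsection{Walls coming from a Hecke correspondence}

Let $q$ be admissible. Let $\W(q)$ be the wall system with one wall $\ell_Q$ for each $Q\sim q$, and one more for each $Q\sim\overline{q}$. It is preserved by $\GL(2,\Z)$. Since $\overline{\pi}_N=-\pi_N$, we have $\Int(\overline{q},\pi_N)=\Int(q,-\pi_N)=\Int(q,\pi_N)$, and hence
\begin{equation}\label{eqWint}
L_{\W(q)}(\gamma_{\pi_N})=2\Int(q,\pi_N).
\end{equation}

\begin{definition}
For an odd integer $f\geq 3$, let $\Lambda(q,f)$ be the union, with multiplicity, of the images of $\W(q)$ under the maps $z\mapsto fz+l$ for $0\leq l<f$. Let $G_f$ be the group of matrices in $\GL(2,\Z)$ that are congruent to $\sm{1}{*}{0}{\pm1}$ modulo $f$.
\end{definition}

\begin{proposition}\label{prophecke}
The group $G_f$ preserves $\Lambda(q,f)$. Furthermore, let $d$ be a positive multiple of $f$, and let
\[\gamma=\left(\begin{matrix}x&y\\dy&x\end{matrix}\right)\in\SL(2,\Z),\qquad x\equiv 1\pmod f,\qquad \gcd(y,f)=1.\]
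Write $|x|+|y|\sqrt{d}=\theta^r$, where $\theta>1$ is the least unit of norm $1$ in $\Z[\sqrt{d}]$. Then
\[L_{\Lambda(q,f)}(\gamma)=2r\Int(q,\pi_{f^2d}).\]
The integer $r$ can be computed from $\gamma$ in polynomial time.
\end{proposition}
\begin{proof}
Put $M_l=\sm{1}{-l}{0}{f}$ and $\Lambda_l=M_l^{-1}\W(q)$. The system $\Lambda_l$ depends only on $l$ modulo $f$, and $\Lambda=\Lambda(q,f)$ is the union of these $f$ systems. For $g=(g_{uv})\in G_f$, we have
\[M_lgM_{l'}^{-1}=\left(\begin{matrix}g_{11}-lg_{21} & \big(l'(g_{11}-lg_{21})+g_{12}-lg_{22}\big)/f\\ fg_{21} & g_{22}+l'g_{21}\end{matrix}\right).\]
This lies in $\GL(2,\Z)$ when $l'\equiv lg_{22}-g_{12}\pmod f$, and then $g^{-1}\Lambda_l=\Lambda_{l'}$. The map $l\mapsto l'$ is a permutation of $\Z/f\Z$, which proves the first claim.

For $g=\gamma$, the permutation is the $f$-cycle $l\mapsto l-y$. Thus $\gamma^f$ preserves each $\Lambda_l$, and the numbers $L_{\Lambda_l}(\gamma^f)$ are all equal. It follows that
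\begin{equation}\label{equnfold}
L_\Lambda(\gamma)=\frac1fL_\Lambda(\gamma^f)=L_{\Lambda_0}(\gamma^f)=L_{\W(q)}(M_0\gamma^fM_0^{-1}).
\end{equation}

As $x^2-dy^2=1$ and $y\neq 0$, the integer $d$ is not a square. Write $\theta^k=x_k+y_k\sqrt{d}$. The binomial theorem gives $y_k\equiv kx_1^{k-1}y_1\pmod d$. Now $x_1$ is coprime to $f$ because $x_1^2\equiv 1\pmod d$, and $y_1$ is coprime to $f$ because $y_r=|y|$ is. Hence $f\mid y_k$ if and only if $f\mid k$. In other words, $\theta^f$ is the least unit greater than $1$ of norm $1$ in $\Z[\sqrt{N}]$, where $N=f^2d$.

Finally, $M_0\gamma^fM_0^{-1}=\sm{X}{Y}{NY}{X}$ with $|X|+|Y|\sqrt{N}=(\theta^f)^r$. In $\Gamma$, this is the $\pm r$-th power of the automorph of $[N,0,-1]\sim-\pi_N$. The formula now follows from Equations \eqref{eqWint} and \eqref{equnfold}.

The unit $\theta$ is given by a convergent of $\sqrt{d}$ with numerator at most $|x|$. It is therefore found after $O(\log|x|)$ continued fraction steps, and $r=O(\log|x|)$ is found by taking powers.
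\end{proof}

\subsection{Choosing the reflections}

If $g\in\SL(2,\Z)$ maps $[0,\infty]$ to a bounded interval, call this interval $I(g)$. Its reflection is $\rho(g)=g\sm{1}{0}{0}{-1}g^{-1}$, which lies in $G_f$ whenever $g$ does. Let $T=\sm{1}{1}{0}{1}$ and $U=\sm{1}{0}{1}{1}$. A \emph{rational interval} is a compact interval of positive length with rational endpoints.

\begin{lemma}\label{lemapprox}
Given a rational interval $J$, a positive integer $K$, and $h\in\SL(2,\Z)$, one can find in polynomial time a matrix $g\in\SL(2,\Z)$ with $g\equiv h\pmod K$ and $I(g)\subseteq J$.
\end{lemma}
\begin{proof}
Choose $g_0=\sm{u}{u'}{v}{v'}\in\SL(2,\Z)$ such that $u/v$ is the midpoint of $J$, $v>0$, and $v'\geq 2/|J|$. Then $I(g_0)$ has $u/v$ as an endpoint and has length $1/(vv')$, so it lies in $J$. Use the Euclidean algorithm and the relation $(TU^{-1}T)^2=-1$ to write $g_0^{-1}h$ as a product of polynomially many powers of $T$ and $U$. Replace each exponent by its residue in $[0,K)$. The resulting matrix $w$ has polynomial size, has non-negative entries, and is congruent to $g_0^{-1}h$ modulo $K$. Since $w$ maps $[0,\infty]$ into itself, we can take $g=g_0w$.
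\end{proof}

We now arrange for all four products of reflections to be automorphs of principal forms.

\begin{proposition}\label{propchoose}
Given an odd integer $f\geq 3$ and disjoint rational intervals $J_1,\ldots,J_4$, one can find in polynomial time
\begin{itemize}
\item intervals $I_k\subseteq J_k$ whose reflections $\rho_k$ lie in $G_f$, and
\item positive integers $r_{ij}$, and positive non-square integers $N_{ij}$ divisible by $f$,
\end{itemize}
such that for every admissible $q$,
\[L_{\Lambda(q,f)}(\rho_j\rho_i)=2r_{ij}\Int(q,\pi_{N_{ij}}).\]
\end{proposition}
\begin{proof}
By Lemma \ref{lemapprox}, choose $g_3,g_4\equiv 1\pmod f$ with $I(g_j)\subseteq J_j$, and let $H=g_3^{-1}g_4$. The columns of $g_3$ and $g_4$ represent four distinct points of $\mathbb{P}^1(\R)$, so the entries of $H$ are non-zero. Let $K$ be the absolute value of their product.

Fix $i\in\{1,2\}$, and choose $h_i\equiv g_3T\pmod{fK}$ with $I(h_i)\subseteq J_i$. For $j=3,4$, write
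\[h_i^{-1}g_j=\left(\begin{matrix}\alpha_j&\alpha_j'\\\beta_j&\beta_j'\end{matrix}\right),\qquad n_j=\alpha_j\alpha_j',\qquad x_j=\alpha_j\beta_j'+\alpha_j'\beta_j.\]
Both matrices are congruent to $T^{-1}$ modulo $f$, and the one with $j=3$ is also congruent to $T^{-1}$ modulo $K$. In particular, $n_3\equiv-1\pmod{fK}$ and $n_4\equiv-1\pmod f$.

We claim that $n_3$ and $n_4$ are coprime. A prime $p\mid n_3$ divides exactly one of $\alpha_3,\alpha_3'$. As $(\alpha_4,\alpha_4')=(\alpha_3,\alpha_3')H$, the vector $(\alpha_4,\alpha_4')$ is a non-zero multiple of a row of $H$ modulo $p$. Since $p\nmid K$, neither of its entries is divisible by $p$, which proves the claim.

By the Chinese remainder theorem, there is an integer $0\leq k<f|n_3n_4|$ with
\[k\equiv 0\pmod f,\qquad k\equiv x_j\beta_j\beta_j'\pmod{n_j}\quad(j=3,4).\]
Put $g_i=h_iU^k$. Then $g_i\in G_f$ and $I(g_i)\subseteq I(h_i)$. The matrix $g_i^{-1}g_j$ has top row $(\alpha_j,\alpha_j')$ and bottom row $(\beta_j-k\alpha_j,\beta_j'-k\alpha_j')$. Since $x_j^2=1+4n_j\beta_j\beta_j'$, we have
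\[(\beta_j-k\alpha_j)(\beta_j'-k\alpha_j')\equiv\beta_j\beta_j'-kx_j\equiv 0\pmod{n_j}.\]
Write this product as $d_jn_j$. The integer $d_j$ is divisible by $f$, because $\beta_j$ and $k$ are.

Having done this for $i=1,2$, take the intervals $I(g_1),\ldots,I(g_4)$. Multiplying out gives
\[g_i^{-1}(\rho_j\rho_i)g_i=\left(\begin{matrix}x&y\\d_jy&x\end{matrix}\right),\qquad x=x_j-2kn_j\equiv 1,\quad y=2n_j\equiv-2\pmod f.\]
A product of reflections in disjoint intervals is hyperbolic, so $d_jy^2=x^2-1>0$. As $g_i$ preserves $\Lambda(q,f)$, Proposition \ref{prophecke} gives the result, with $N_{ij}=f^2d_j$.
\end{proof}

\section{Hardness of the intersection number}\label{sechard}

\subsection{Subset sums as walls}

Given positive integers $w_1,\ldots,w_n$ and an integer $t$ with $|t|\leq\sum w_k$, let
\[Z:=\#\Big\{\epsilon\in\{\pm1\}^n:\sum_k\epsilon_kw_k=t\Big\}.\]
This is the counting version of the subset sum problem, written with signs. Every problem in \sP{} has a polynomial time reduction to it that preserves the number of solutions. Indeed, this is true of 3-SAT (see \cite{Val79}), and the reduction from 3-SAT in \cite[Theorem 34.15]{CLRS09} preserves the number of solutions.

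Fix $q$, which is either a PIBQF or $[1,0,-1]$. Let $\Delta$ be its discriminant, and let $h$ be the number of primitive classes of discriminant $\Delta$. Fix a positive integer $c$ coprime to $2\Delta$ that is properly represented by $q$. For each residue $b$ modulo $2c$ with $b^2\equiv\Delta\pmod{4c}$, let $\mu(b)$ be the number of terms of the list $q,-q,\overline{q},-\overline{q}$ that are equivalent to $[c,b,\frac{b^2-\Delta}{4c}]$. Define
\[\nu:=\sum_b\mu(b)\geq 1.\]
For $q=[1,0,-1]$ and $q=[1,1,-1]$ we take $c=1$, and then $\nu=4$.

\begin{algorithm}\label{algreduce}
Given $w_1,\ldots,w_n,t$, this algorithm returns an odd multiple $f$ of $3$ and four rational intervals.
\begin{enumerate}
\item Put $M=4\sum w_k$, $\delta=\frac{1}{10M}$, and $\tau=\frac{\Delta}{2}+\frac{t}{M}$.
\item Let $p_1,\ldots,p_n$ be the first $n$ primes that are $1$ modulo $4\Delta$ and do not divide $c$. Let $e$ be the least multiple of $h$ with $2^e\geq 5nM$. Put $P_k=p_k^e$, $P=\prod P_k$, and $a=cP$.
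\item For each $k$, find $v_k$ with $v_k^2\equiv\Delta\pmod{P_k}$, and let $u_k$ be an integer nearest to $P_kw_k/M$.
\item Let $f=cf'$, where $f'$ is the least integer such that
\[f'\geq 2a(a+1),\qquad f'\equiv 3\pmod 6,\qquad f'v_k\equiv-\frac{2P}{P_k}u_k\pmod{P_k}\quad(1\leq k\leq n).\]
\item Put $R=\frac{f\sqrt{\Delta}}{2a}$, and choose rational intervals of length $\delta$ with
\begin{align*}
J_1&\subseteq\tau-R+[-6\delta,-4\delta], & J_2&\subseteq\tau-R+[4\delta,6\delta],\\
J_3&\subseteq\tau+R+[-6\delta,-4\delta], & J_4&\subseteq\tau+R+[4\delta,6\delta].
\end{align*}
\end{enumerate}
\end{algorithm}

Since $q$ is fixed, the prime number theorem in progressions gives $p_n=O(n\log 2n)$. By quadratic reciprocity, $\Delta$ is a non-zero square modulo $p_k$, so $v_k$ can be found by a direct search and Hensel's lemma. The congruences in Step 4 are solvable, as $v_k$ is invertible modulo $P_k$ and the moduli are coprime. Hence the algorithm is deterministic and runs in polynomial time. As $R>1$, the four intervals are disjoint and are listed from left to right.

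A wall with finite endpoints is a semicircle, and we will refer to its Euclidean centre and radius.

\begin{lemma}\label{lemcentres}
Exactly $\nu Z$ walls of $\Lambda(q,f)$ have radius $R$ and centre within $\delta$ of $\tau$. Every other wall of radius $R$ has its centre at distance at least $9\delta$ from $\tau$.
\end{lemma}
\begin{proof}
The root geodesic of $[A,B,C]$, with $A\neq 0$, has centre $-\frac{B}{2A}$ and radius $\frac{\sqrt{\Delta}}{2|A|}$. The walls of radius $R$ therefore come from the forms $\pm Q_b$, where
\[Q_b=\Big[a,b,\frac{b^2-\Delta}{4a}\Big],\qquad b\in\Z,\qquad b^2\equiv\Delta\pmod{4a}.\]
As $a$ is coprime to $\Delta$, it is coprime to $b$, and $Q_b$ is primitive.

We claim that $Q_b\sim[c,b,*]$. If $\Delta=4$, there is only one class. Otherwise, $Q_b$ is the Dirichlet composite of $[c,b,*]$ with $e$ copies of each form $[p_k,b,*]$, and the claim holds because $h\mid e$. It follows that the root geodesic of $Q_b$ has multiplicity $\mu(b\bmod 2c)$ in $\W(q)$.

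The images of this wall in $\Lambda(q,f)$ have centres $-\frac{fb}{2a}+l$ with $0\leq l<f$. Increasing $b$ by $2a$ shifts these centres by $-f$. We may thus index the walls of radius $R$ by $0\leq b<2a$ and $l\in\Z$ instead. By the Chinese remainder theorem, choosing $b$ amounts to choosing its residue modulo $2c$, together with a vector $\epsilon\in\{\pm1\}^n$ such that $b\equiv\epsilon_kv_k\pmod{P_k}$. We then have
\[-\frac{fb}{2a}=-\frac{f'b}{2P}\equiv\frac{\Delta}{2}+\sum_k\epsilon_k\frac{u_k}{P_k}\pmod 1.\]
To check this, multiply by $2P$. The resulting congruence holds modulo $2$ since $b\equiv\Delta\pmod 2$, and it holds modulo $P_k$ by Step 4.

Consequently, each pair $(\epsilon,l)\in\{\pm1\}^n\times\Z$ accounts for $\nu$ walls with centre $\frac{\Delta}{2}+\sum\epsilon_k\frac{u_k}{P_k}+l$, and these are all the walls of radius $R$. Since $|\frac{u_k}{P_k}-\frac{w_k}{M}|\leq\frac{\delta}{n}$, this centre is within $\delta$ of
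\[\tau+\frac{1}{M}\Big(\sum_k\epsilon_kw_k-t+lM\Big).\]
As $|\sum\epsilon_kw_k-t|<M$, the integer in brackets vanishes exactly when $l=0$ and $\epsilon$ is counted by $Z$. In all other cases, the centre is at least $\frac1M-\delta=9\delta$ from $\tau$.
\end{proof}

\begin{proposition}\label{propreduce}
Apply Proposition \ref{propchoose} to the output of Algorithm \ref{algreduce}. Then
\begin{equation}\label{eqmain}
\sum_{i=1}^2\sum_{j=3}^4(-1)^{i+j}r_{ij}\Int(q,\pi_{N_{ij}})=2\nu Z.
\end{equation}
When $q=[1,0,-1]$, we also have
\begin{equation}\label{eqper}
\sum_{i=1}^2\sum_{j=3}^4(-1)^{i+j}r_{ij}\per(N_{ij})=4Z.
\end{equation}
\end{proposition}
\begin{proof}
Define $\mathcal{A}$ and $\mathcal{B}$ as in Proposition \ref{propfour}. A wall joining $\mathcal{A}$ to $\mathcal{B}$ has finite endpoints, its radius is within $6\delta$ of $R$, and its centre is within $6\delta$ of $\tau$. The radii that occur in $\Lambda(q,f)$ have the form $\frac{f\sqrt{\Delta}}{2A}$ with $A$ a positive integer. If $A\neq a$, then
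\begin{equation}\label{eqgap}
\Big|\frac{f\sqrt{\Delta}}{2A}-R\Big|\geq\frac{f\sqrt{\Delta}}{2a(a+1)}\geq 1>6\delta.
\end{equation}
Thus a wall of $\Lambda(q,f)$ joining $\mathcal{A}$ to $\mathcal{B}$ has radius $R$, and is one of the $\nu Z$ walls of Lemma \ref{lemcentres}. Conversely, those walls have their endpoints within $\delta$ of $\tau\pm R$. They therefore join $\mathcal{A}$ to $\mathcal{B}$, and have no endpoint in any $I_k$. Proposition \ref{propfour} applies, and together with Proposition \ref{propchoose} it gives Equation \eqref{eqmain}.

Now let $q=[1,0,-1]$, so that $\Delta=4$ and $2\nu=8$. Consider the system $\Lambda([1,1,0],f)$, with the same $f$ and the same intervals. Its radii have the form $\frac{f\sqrt{4}}{2A}$ with $A$ even. Since $a$ is odd, Equation \eqref{eqgap} shows that none of its walls join $\mathcal{A}$ to $\mathcal{B}$. Hence the left side of Equation \eqref{eqmain} vanishes when $q$ is replaced by $[1,1,0]$.

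As $3\mid N_{ij}$, the equation $x^2-N_{ij}y^2=-1$ has no solution, and $\per(N_{ij})$ is even. Lemma \ref{lemsquare} now gives
\[\Int([1,0,-1],\pi_{N_{ij}})-\Int([1,1,0],\pi_{N_{ij}})=2\per(N_{ij}),\]
and Equation \eqref{eqper} follows by subtraction.
\end{proof}

\subsection{Completing the proofs}

\begin{proposition}\label{propupper}
The functions $\Int(q_1,q_2)$ and $\per(N)$ can be computed in polynomial time with a \sP{} oracle.
\end{proposition}
\begin{proof}
We use two published results. Lagarias \cite{Lag79} proved that deciding the solvability in integers of a binary quadratic equation is in NP. Toda and Watanabe \cite{TW92} proved that one can count the strings of a given polynomial length that satisfy an NP predicate, in polynomial time with a \sP{} oracle.

Two PIBQFs of the same discriminant are equivalent exactly when the composite of one with the inverse of the other represents $1$. Composition takes polynomial time, so equivalence is in NP. Also, the coefficients of a reduced form are bounded by its discriminant. We can therefore count the triples $(Q_1,Q_2,k)$ where $Q_i\sim q_i$ is reduced and $1\leq k\leq\kappa(Q_{1,f},Q_{2,f})$. This is the part of the sum in Proposition \ref{propS} with $i,j$ even. The odd part is the same count for $\overline{q}_1,\overline{q}_2$. Equation \eqref{eqsplit} then gives $\Int(q_1,q_2)$.

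In the same way, we can count the reduced forms equivalent to $\pi_N$. This count is $\per(N)$ if $x^2-Ny^2=-1$ is solvable, and $\per(N)/2$ if not. The oracle can decide which case holds.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmhard} and \ref{thmperiod}]
The integers $r_{ij}$ and $N_{ij}$ are computed from $w_1,\ldots,w_n,t$ in deterministic polynomial time. Equations \eqref{eqmain} and \eqref{eqper} recover $Z$ from four values of $\Int(q,\pi_N)$ or of $\per(N)$. These functions are therefore \sP-hard, and Proposition \ref{propupper} shows that all the functions in question are \sP-equivalent.

If $k\nmid 4$, then Equation \eqref{eqper} taken modulo $k$ distinguishes $Z=0$ from $Z=1$. A polynomial time algorithm for $\per(N)\bmod k$ would thus decide satisfiability for formulas with at most one solution. By the theorem of Valiant and Vazirani \cite{VV86}, this implies that $\mathrm{NP}=\mathrm{RP}$.
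\end{proof}

\begin{remark}
The last argument also applies to $\Int(q,\pi_N)\bmod k$ whenever $k\nmid 2\nu$. For $q=[1,1,-1]$, this covers every modulus that does not divide $8$.
\end{remark}

\begin{remark}
Let $\mathrm{lk}(q_1,q_2)$ be the linking number in $S^3$ of the modular knots of two forms with distinct discriminants. By \cite{Simon22} (see also \cite{Ric23b}), we have $\Int(q_1,q_2)=2|\mathrm{lk}(q_1,q_2)|+2|\mathrm{lk}(q_1,-q_2)|$. Hence the linking number with any fixed modular knot is also a \sP-hard function of the form.
\end{remark}

\begin{remark}\label{remfund}
There is an obstacle to proving Theorem \ref{thmhard} for fundamental discriminants. The product of the $\xi_i$ is the fundamental unit of norm $1$, and $\xi_i\xi_{i+1}>2$. Thus $m$ is at most a constant times the regulator. If the regulators of real quadratic fields were bounded by a power of $\log D$, then Corollary \ref{cortime} would give a polynomial time algorithm for fundamental discriminants. No such bound is expected, but as far as we know it has not been disproved.
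\end{remark}

\section{Explicit examples}\label{secex}

We finish by comparing our formulas with the values obtained from rivers in Section 4.1 of \cite{Ric21}.

\begin{example}
If $1\leq k\leq l$, then $\Int([1,k,-1],[1,l,-1])$ is $8k$ when $k<l$, and $8k-4$ when $k=l$.
\end{example}
\begin{proof}
The periods are $(k,k)$ and $(l,l)$. Theorem \ref{thmformula} gives $4\kappa(x,y)$, where $x=k+1/x$ and $y=l+1/y$. If $k<l$, then $x<y$ and $\{x\}>\{y\}$. Now apply Equation \eqref{eqkappa}.
\end{proof}

The case $k=1<l$ is Example 4.1 of \cite{Ric21}. Note that the rivers have lengths $2k$ and $2l$, while the formula has only four terms.

\begin{example}
We have $\Int(5,136)=48$.
\end{example}
\begin{proof}
The set $\mathcal{R}_5$ consists of $x=\frac{1+\sqrt5}{2}\approx1.618$. The set $\mathcal{R}_{136}$ has ten elements, which come from the periods $(10,1,4,1)$ and $(3,1,1,1,1,3)$. They are approximately
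\[10.831,\quad 1.203,\quad 4.915,\quad 1.092,\qquad 3.610,\quad 1.638,\quad 1.566,\quad 1.766,\quad 1.305,\quad 3.277.\]
By Equation \eqref{eqkappa}, $\kappa(x,y)=2$ for $y\approx3.610$ and $y\approx3.277$, and $\kappa(x,y)=1$ for the other eight values. Corollary \ref{cortime} gives $4\cdot 12=48$, in agreement with Example 4.2 of \cite{Ric21}.
\end{proof}

\end{document}
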